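# Full ramification and the Birman–Hilden property: a converse, one-point covers, and infinite degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite branched cover of surfaces with the Birman–Hilden property is fully ramified at all but a bounded number of branch points. The bound depends only on the degree. In particular, Winarski's weak curve lifting property is not sufficient. In the other direction, every finite cover with one branch point has the property, unless the base is a Klein bottle. Finally, we show that a recent theorem on fully ramified covers of infinite degree is false as stated, and we prove a replacement. For unbranched covers of finite-type surfaces the replacement is a necessary and sufficient condition.

## 1. Introduction

Surfaces are connected, second countable and without boundary. They may be non-orientable or of infinite type. A surface is *hyperbolic* if it has infinite type or negative Euler characteristic.

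Throughout, $p:S\to X$ is a branched cover and **$S$ is hyperbolic**. The branch locus $B$ is closed and discrete, and local degrees are finite. We write $X^*=X\setminus B$; this surface is also hyperbolic. A branch point is *partial* if it has an unramified preimage. The cover is *fully ramified* if it has no partial branch point.

The cover has the *Birman–Hilden property* (BH) if every fiber-preserving homeomorphism of $S$ that is isotopic to the identity is isotopic to it through fiber-preserving homeomorphisms.

### Previous results

For finite covers of finite-type surfaces, BH is known for:

- regular covers, by Birman–Hilden [BH] and Maclachlan–Harvey [MH];
- unbranched covers, by Aramayona–Leininger–Souto [ALS];
- fully ramified covers, by Winarski [Wi] in the orientable case and Atalan–Medetogullari [AM] in the closed non-orientable case.

An example in [ALS] has BH without being fully ramified. Winarski proved that a *weak curve lifting property* is necessary. She deduced that simple covers of degree at least three with at least two branch points fail BH. See [MW] for a survey.

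The most general statement to date is due to Colin, Hidalgo, Jiménez Rolland, Morales and Quispe [C+, Theorem 1]. It asserts that every fully ramified cover, of any degree, has BH. They also ask for a necessary condition in infinite degree [C+, Remark 1.1].

### New results

Our first theorem says that full ramification is almost necessary.

**Theorem 1.** Let $p$ have finite degree $d$ and monodromy group $G\le \mathrm{Sym}(d)$. If $p$ has at least $2|G|$ partial branch points, then $p$ does not have BH.

There is no hypothesis on $X$ or on the ramification types.

**Corollary 2.**

(a) Suppose that $p$ has finite degree, and that each ramification type that occurs does so over at least $2|G|$ branch points. Then $p$ has BH **if and only if** it is fully ramified.

(b) Every closed orientable surface of positive genus has a degree-four branched cover that has the weak curve lifting property but not BH.

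Our second theorem proves BH with no assumption on the ramification type.

**Theorem 3.**

(a) If $p$ has finite degree and exactly one branch point, and $X$ is not a Klein bottle, then $p$ has BH.

(b) The conclusion of (a) can fail when $X$ is a Klein bottle.

(c) For every $n\geq1$, every closed orientable hyperbolic surface has a BH cover of degree $2\cdot4^n$ with exactly $n$ branch points, all of them partial.

By (c), the bound in Theorem 1 cannot be replaced by an absolute constant.

In infinite degree, Theorem 1 and Corollary 2 of [C+] are false as stated.

**Counterexample.** Let $X$ be closed orientable of genus two, and let $Z\subset X$ be a one-holed torus. Let $S\to X$ be the unbranched cover associated with $\pi_1Z$. Then $S$ is a copy of $Z$ with an open collar attached, so $\chi(S)=-1$.

Let $f$ be the Dehn twist about a nonseparating curve disjoint from $Z$. It has a lift $h$ that is the identity on the copy of $Z$. The Alexander trick on the collar shows that $h$ is isotopic to the identity. A fiber-preserving isotopy would project to an isotopy from $f$ to the identity, and no such isotopy exists.

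The proof in [C+] assumes that isotopic preimages of curves bound a bigon, an annulus or a strip. This can fail for noncompact components, whose ends can move during an isotopy.

To state the replacement we need some terminology. A *curve* is a two-sided simple closed curve in $X^*$ that bounds neither a disc nor a once-punctured disc there. It is *essential* if it also does not bound a Möbius band there. Two curves *cross* if they cannot be isotoped apart in $X^*$. A loop in $S$ *sees* a curve $\gamma$ if it cannot be freely homotoped in $S$ off $p^{-1}(\gamma)$. Consider two lifting conditions.

- **(WL)** Every essential curve is seen by some loop.
- **(UL)** For each curve $\alpha$ there is a finite set of loops such that every curve crossing $\alpha$ is seen by one of them.

For finite covers of orientable finite-type surfaces, (WL) is Winarski's weak curve lifting property. Every essential curve crosses some curve, so (UL) implies (WL).

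**Theorem 4.** Let $p$ be fully ramified, of any degree.

(a) If $X^*$ has finite type, then (WL) implies BH.

(b) For arbitrary $X^*$, (UL) implies BH.

(c) Condition (UL) holds if the deck group of $p$ has finitely many orbits on a generic fiber. In particular, it holds if $p$ is regular or of finite degree.

(d) If the local degree is constant on each fiber, for example if $p$ is unbranched, then BH implies (WL). If in addition $X^*$ has finite type, then BH is **equivalent** to (WL).

Parts (b) and (c) recover the regular case, which is the case used in the applications in [C+]. Part (d) answers their question for covers whose local degree is constant on fibers.

We do not classify all covers with few partial branch points. We also do not claim that $2|G|$ is optimal, or that (UL) is necessary.

## 2. Preliminaries

Let $\widetilde S$ be the universal cover of $S$, with deck group $\pi=\pi_1S$, and let $P:\widetilde S\to X$ be the composite projection. A homeomorphism of $S$ is homotopic to the identity exactly when it has a lift commuting with $\pi$. On a hyperbolic surface, such a homeomorphism is isotopic to the identity [E].

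Let $\mathrm{Mod}(X,B)$ be the group of isotopy classes of homeomorphisms of the pair, including orientation-reversing ones. Isotopies relative to $B$ lift to $S$. So the classes that have a lift isotopic to $\mathrm{id}_S$ form a subgroup
$$K_p\le \mathrm{Mod}(X,B).$$

The following lemma is standard; compare [Wi] and [C+, §3].

**Lemma 2.1.** The cover $p$ has BH if and only if $K_p=1$. If $X^*$ has finite type, then $K_p$ is torsion-free.

*Proof.* A conformal or anticonformal automorphism of $S$ that is homotopic to the identity is the identity. Indeed, one of its lifts is an isometry of $\mathbb H^2$ centralizing a nonelementary group.

A fiber-preserving isotopy descends to an isotopy of $(X,B)$, so BH implies $K_p=1$. Conversely, suppose $K_p=1$, and let $h\simeq \mathrm{id}$ cover $f$. Lifting an isotopy from $f$ to the identity gives a fiber-preserving isotopy from $h$ to a deck transformation. This deck transformation preserves any conformal structure pulled back from $X$, so it is the identity.

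Now let $X^*$ have finite type. By Nielsen realization [K, CX], a finite-order element of $K_p$ is represented by an automorphism of some conformal structure on $X$. Its lift isotopic to the identity is an automorphism of the pulled-back structure, and so is the identity. ∎

In particular, BH holds if $X^*$ is a three-punctured sphere or a twice-punctured projective plane, since then $\mathrm{Mod}(X,B)$ is finite.

We use standard facts about point-pushing, bigons and filling curves from [FM].

## 3. Proof of Theorem 1

We construct Brunnian braids that become trivial on each sheet for a different reason. The use of blocks of branch points with trivial total monodromy is familiar from the Conway–Parker argument [FV, Appendix].

Put $m=|G|/d$, the order of a point stabilizer in $G$. Since there is a partial branch point, $d\ge3$.

**Step 1: reserving enough monodromy.** Choose a closed disc $\Delta_0\subset X$ that meets $B$ in exactly $2dm$ points, all partial and all in its interior. Choose standard lassos around these points, based on $\partial\Delta_0$ and otherwise disjoint.

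Start with the monodromy of the loops in $X^*\setminus\operatorname{int}\Delta_0$. Add lassos one at a time, each reducing the number of orbits on the fiber. At most $d-1$ lassos are needed to reach a transitive group.

Choose a disc $\Delta\subset\operatorname{int}\Delta_0$ that avoids the selected lassos and contains the remaining branch points of $\Delta_0$. It contains at least $2dm-(d-1)$ partial branch points, and $p^{-1}(X^*\setminus\Delta)$ is connected.

**Step 2: finding blocks.** We find disjoint discs $D_1,\dots,D_d\subset\operatorname{int}\Delta$ with three properties:

1. $D_i$ contains at least two and at most $m$ branch points.
2. The monodromy around $\partial D_i$ is trivial.
3. Some component $\widetilde D_i$ of $p^{-1}(D_i)$ maps homeomorphically to $D_i$.

Suppose that at most $d-1$ discs have been chosen. The number of unused branch points in $\Delta$ is at least
$$2dm-(d-1)-(d-1)m>d(m-1).$$
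Join them to a regular point $y$ by arcs in $\Delta$ that meet only at $y$ and avoid the chosen discs. Each associated lasso fixes a point of $p^{-1}(y)$, because its branch point is partial. Hence $m$ of the lassos fix the same point.

List the monodromies $g_1,\dots,g_m$ of these lassos in their order around $y$. The $m+1$ products
$$1,\quad g_1,\quad g_1g_2,\quad\dots,\quad g_1\cdots g_m$$
lie in a group of order $m$. So some consecutive product $g_j\cdots g_k$ is trivial. We have $j<k$, because every $g_i$ is nontrivial.

A regular neighborhood of the corresponding arcs is the next disc. It has property 3 because $g_j,\dots,g_k$ have a common fixed point.

**Step 3: placing the blocks on different sheets.** In $X^*\cup D_1\cup\dots\cup D_d$, collapse each $D_i$ to a point $z_i$. Call the resulting surface $X'$. By property 2, the cover over $X'\setminus\{z_1,\dots,z_d\}$ extends to an unbranched cover $S'\to X'$. By Step 1, $S'$ is connected. Let $w_i\in S'$ be the point over $z_i$ corresponding to $\partial\widetilde D_i$.

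Take any disc in $X'$. Choose points $w_1',\dots,w_d'$ in the $d$ different sheets above it, with distinct projections. Join $w_i'$ to $w_i$ by a path in $S'$. By general position, we may assume that the $d$ projected paths occupy distinct points at every time.

Extend this motion to an ambient isotopy of $X'$, and lift the isotopy to $S'$. It carries our disc to a disc above which $w_1,\dots,w_d$ lie in different sheets.

Undoing the collapses, we obtain a disc $E\subset X$ containing the $D_i$ and no other branch points. Put
$$Q=E\setminus\bigcup_i\operatorname{int}D_i.$$
Then $p^{-1}(Q)=Q_1\sqcup\dots\sqcup Q_d$, where each $Q_i$ maps homeomorphically to $Q$ and $\widetilde D_i$ is attached to $Q_i$.

**Step 4: constructing the kernel.** For $2\le j\le d$, let $T_j\in\mathrm{Mod}(Q,\partial Q)$ be the twist about the standard curve enclosing $D_1$ and $D_j$. It corresponds to the pure braid generator $A_{1j}$.

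These twists freely generate a group $\Phi$ of rank $d-1\ge2$. Indeed, on replacing the boundary components by punctures, they become a free basis of a point-pushing subgroup of the $(d+1)$-punctured sphere.

Let $N_j$ be the normal closure of $T_j$ in $\Phi$, and put
$$N=\bigcap_{j=2}^d[N_j,\Phi].$$
This group contains the nontrivial iterated commutator $[\dots[[T_2,T_3],T_4],\dots,T_d]$.

Take $1\ne\phi\in N$ and extend it by the identity to $X$. It lifts to a homeomorphism that is a copy of $\phi$ on each $Q_i$ and the identity elsewhere. Consider the disjoint subsurfaces $Q_i\cup\widetilde D_i$.

- For $i\ge2$, the twist $T_i$ becomes a boundary twist of $Q_i\cup\widetilde D_i$. It is therefore central, and $[N_i,\Phi]$ becomes trivial.
- For $i=1$, every $T_j$ becomes a boundary twist, so $[\Phi,\Phi]$ becomes trivial.

Thus the lift of $\phi$ is isotopic to the identity.

It remains to show that $\phi\neq1$ in $\mathrm{Mod}(X,B)$. No $\partial D_i$ bounds a disc in $X^*$. Neither does $\partial E$, since otherwise $X'$ would be a sphere with a connected unbranched cover of degree $d$. So $Q$ is incompressible, and nonisotopic nonperipheral curves in $Q$ remain nonisotopic in $X^*$.

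A nontrivial pure mapping class of a sphere with at least four punctures moves some nonperipheral curve. Hence $\phi$ is a nontrivial element of $K_p$. ∎

**Proof of Corollary 2.** Part (a) follows from Theorem 1 and Theorem 4(b),(c).

For (b), put $s=(123)$ and $t=(234)$. Take trivial monodromy on the handles. Take 24 branch points with monodromies $s,s^{-1},t,t^{-1}$, repeated six times. Then $G=A_4$, so BH fails by Theorem 1.

Let $\gamma$ be a curve. If $\gamma$ is not null-homotopic in $X$, then no component of its preimage is null-homotopic, since $\pi_1X$ is torsion-free.

Otherwise $\gamma$ bounds a disc $D$ with $k\geq2$ branch points. Since $\chi(p^{-1}D)=4-2k\le0$, some component $V$ of $p^{-1}D$ is not a disc. Every component of $p^{-1}(X\setminus D)$ has positive genus, so none lies in a disc. A disc in $S$ bounded by a component of $\partial V$ would therefore have to equal $V$, which is impossible. So $p^{-1}(\gamma)$ has an essential component. ∎

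## 4. Proof of Theorem 3

### Part (a)

Write $B=\{b\}$. Let $f$ represent an element of $K_p$, with lift $h\simeq\mathrm{id}$.

Since $X^*$ is hyperbolic, $X$ is not a sphere, a plane or a projective plane. The annulus and the Möbius band are covered by the remark after Lemma 2.1. So we may assume that $X$ is a torus or is hyperbolic.

**Step 1: reduction to point-pushing.** Let $\widetilde X$ be the universal cover of $X$, with deck group $\Gamma$. Let $\widehat S\to S$ be the cover associated with $\ker(p_*:\pi\to\Gamma)$. Then $p$ lifts to a finite-degree branched cover
$$\hat p:\widehat S\to\widetilde X.$$
It is equivariant for the finite-index subgroup $\Lambda=p_*\pi$ of $\Gamma$.

Lift an isotopy from the identity to $h$. This gives a homeomorphism $\hat h\simeq\mathrm{id}$ of $\widehat S$ commuting with $\Lambda$. It satisfies $\hat p\hat h=\hat f\hat p$ for some lift $\hat f$ of $f$, and $\hat f$ also commutes with $\Lambda$. So the automorphism $\theta(g)=\hat fg\hat f^{-1}$ of $\Gamma$ fixes $\Lambda$ pointwise.

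If $X$ is a torus, it follows that $\theta=\mathrm{id}$. Since $\mathrm{Mod}(X,b)\cong\mathrm{GL}_2(\mathbb Z)$, the class of $f$ is trivial.

Now let $X$ be hyperbolic. For each $g\in\Gamma$, the element $g^{-1}\theta(g)$ centralizes the normal core of $\Lambda$, and so is trivial. Thus $\hat f$ commutes with $\Gamma$, and it is the only lift of $f$ that does. Hence $f$ is isotopic to the identity once $b$ is forgotten. So its class is the point-push along some $\gamma\in\pi_1(X,b)$.

Suppose, for a contradiction, that $\gamma\ne1$.

**Step 2: pushing at unit speed.** Choose a complete hyperbolic metric on $X$ without cusps, using funnels where needed. After transporting the metric by an isotopy, we may assume that $\gamma$ is a unit-speed closed geodesic through $b$. Let $L$ be its length.

Choose a compactly supported time-dependent vector field $v_t$ with
$$|v_t|\le1,\qquad v_t(\gamma(t))=\gamma'(t)\qquad(0\le t\le L).$$
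Its time-$L$ map represents the point-push. We may take $f$ to be this map, changing $h$, $\hat h$ and $\hat f$ by the lifted isotopies. Then
$$\operatorname{dist}(z,\hat fz)\le L\qquad\text{for all }z\in\widetilde X=\mathbb H^2.\tag{1}$$

Choose a critical point $x_0$ of $\hat p$. Let $\tilde\gamma:\mathbb R\to\mathbb H^2$ be the lift of the periodic geodesic with $\tilde\gamma(0)=\hat p(x_0)$. Then $x_n=\hat h^n(x_0)$ is a critical point lying over $\tilde\gamma(nL)$.

**Step 3: a loop through a critical point.** Put
$$G_n=\hat p^{-1}\big(\tilde\gamma[0,nL]\big),\qquad G_n^\circ=\hat p^{-1}\big(\tilde\gamma[0,nL)\big).$$
Each $G_n$ is a finite graph. By path lifting, both inclusions $G_{n-1}\subset G_n^\circ\subset G_n$ are surjective on components. So for large $n$ they are bijective on components. Fix such an $n$.

At least two edges of $G_n$ end at $x_n$, and their interiors lie in the same component of $G_n^\circ$. So there is a loop $c$ that passes through $x_n$ exactly once, along two different edges, and otherwise lies in $G_n^\circ$.

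**Step 4: this loop is moved.** Let $r=\tilde\gamma[(n+1)L,\infty)$. The loop $c$ misses $\hat p^{-1}(r)$.

By (1), the set $\hat f(\tilde\gamma[0,nL))$ lies in the open ball of radius $(n+1)L$ about $\tilde\gamma(0)$. This ball misses $r$. Hence $\hat h(c)$ meets $\hat p^{-1}(r)$ only at $x_{n+1}$.

Near $x_{n+1}$, the set $\hat p^{-1}(r)$ consists of at least two prongs. The map $\hat p$ is injective on each open sector between them. The two germs of $\hat h(c)$ at $x_{n+1}$ are different lifts of one arc, so they lie in different sectors.

Take the two prongs bounding one of these two sectors, and extend each to a lift of the whole ray $r$. Together they form a proper path $\ell:\mathbb R\to\widehat S$. Its mod 2 intersection numbers are
$$c\cdot\ell=0,\qquad \hat h(c)\cdot\ell=1.$$
This contradicts $\hat h\simeq\mathrm{id}$. Hence $K_p=1$. ∎

### Parts (b) and (c)

Every closed orientable surface of positive genus has a connected degree-four cover with a single prescribed branch point, of type $(3,1)$. To construct it, send the two generators of one handle to $(1234)$ and $(12)$, and the generators of the other handles to the identity. The commutator of these two permutations is a 3-cycle. Call this the *basic cover*.

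**(b)** Let $X$ be a Klein bottle, let $T\to X$ be its orientation cover, and let $b',b''$ be the preimages of a point $b$. Let $S\to T$ be the basic cover branched at $b'$.

The twist $f$ about the two-sided nonseparating curve of $X\setminus\{b\}$ is nontrivial. It lifts to opposite twists about two parallel curves of $T$. These curves cobound an annulus missing $b'$, so this lift is isotopic to the identity relative to $b'$. That isotopy lifts to $S$. Hence $f\in K_p$ for the composite cover $p:S\to X$. ∎

**(c)** Start with $Y_0=X$ and $A_0=\{b_1,\dots,b_n\}$. For $i=1,\dots,n$, choose a point $a_i\in A_{i-1}$ over $b_i$. Let $q_i:Y_i\to Y_{i-1}$ be the basic cover branched at $a_i$, and put
$$A_i=q_i^{-1}(A_{i-1}\setminus\{a_i\}).$$
Since $|A_n|$ is even, there is a connected double cover $S\to Y_n$ branched exactly over $A_n$.

The composite $p:S\to X$ has degree $2\cdot4^n$ and branch locus $A_0$. The point $a_i$ is unramified over $X$, and no later stage is branched over $q_i^{-1}(a_i)$. So each $b_i$ is partial.

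Let $h\simeq\mathrm{id}$ be fiber-preserving. Then $h\times h$ permutes the finitely many components of
$$\{(s,s'):p(s)=p(s')\in X^*\}.$$
The pairs with the same image in $Y_i$ form a union of components. So some power of $h$ descends to homeomorphisms $f_i$ of all the $Y_i$, each fixing every point over $A_0$.

By the classical theorem for double covers [BH], $f_n$ is isotopic to the identity relative to $A_n$. Apply part (a) to the cover
$$Y_i\setminus A_i\longrightarrow Y_{i-1}\setminus(A_{i-1}\setminus\{a_i\}).$$
It shows that if $f_i$ is trivial relative to $A_i$, then $f_{i-1}$ is trivial relative to $A_{i-1}$. Hence $f_0$ is trivial relative to $A_0$. So $K_p$ is a torsion group, and it is trivial by Lemma 2.1. ∎

## 5. Proof of Theorem 4

In this section $p$ is fully ramified.

### 5.1. Dual trees

The next lemma uses Winarski's innermost-disc argument [Wi].

**Lemma 5.1.** For each curve $\alpha$, the components of $P^{-1}(\alpha)$ are properly embedded lines. If curves $\alpha$ and $\gamma$ are in minimal position in $X^*$, then a line over $\alpha$ meets a line over $\gamma$ at most once.

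*Proof.* Suppose some component is a circle. An innermost circle bounds a disc. This disc is a branched cover, of some finite degree $k$, of a compact piece $D$ of $X$ cut along $\alpha$. Full ramification and the Riemann–Hurwitz formula give
$$1\le k\big(\chi(D)-|B\cap D|/2\big).$$
So $D$ is a disc with at most one branch point, contrary to the definition of a curve.

If two lines meet twice, there is an innermost bigon in $\widetilde S$. It is a finite branched cover of a piece $D$ of $X$ cut along $\alpha\cup\gamma$. The piece $D$ has a positive even number of corners, so the degree is one. By full ramification, $D$ is then a bigon without branch points. This contradicts minimal position. ∎

Let $\mathcal T_\gamma$ be the tree dual to the lines $P^{-1}(\gamma)$. The group $\pi$ acts on it without inversions and with cyclic edge stabilizers. An element of $\pi$ sees $\gamma$ exactly when it fixes no vertex. A noncyclic subgroup of $\pi$ fixes at most one vertex.

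We also use Serre's lemma [Se, I.6.5]: if finitely many generators of a group and all their pairwise products fix vertices, then the group fixes a vertex.

Fix a free subgroup $H\le\pi$ of rank two.

**Proof of (c).** Let $\Pi$ be the group of all lifts to $\widetilde S$ of deck transformations of $p$. It normalizes $\pi$ and has finitely many orbits on a generic fiber of $P$.

Let $\alpha$ be a curve and $\ell$ a line over it. Since $\ell$ contains infinitely many points of one fiber, some $a\in\Pi$ acts on $\ell$ as a nontrivial translation. Let $C$ consist of a finite generating set of $\langle H,aHa^{-1}\rangle\le\pi$ and its pairwise products.

Let $\gamma$ cross $\alpha$, and put it in minimal position with $\alpha$. By Lemma 5.1, $\ell$ traces a bi-infinite geodesic in $\mathcal T_\gamma$. The element $a$ translates this geodesic, so it fixes no vertex.

If no element of $C$ saw $\gamma$, then $\langle H,aHa^{-1}\rangle$ would fix a vertex $v$. The group $aHa^{-1}$ would then fix both $v$ and $av$, forcing $av=v$. This is a contradiction. ∎

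**Proof that BH implies (WL) in (d).** Suppose that no loop sees the essential curve $\gamma$. By Serre's lemma, $H$ fixes a unique vertex of $\mathcal T_\gamma$. Applying the lemma to $\langle H,c\rangle$ for each $c\in\pi$ shows that all of $\pi$ fixes this vertex.

Let $f$ be the twist about $\gamma$, supported in an annulus $A$. It is nontrivial because $\gamma$ is essential [FM, St]. We have just shown that $\pi$ preserves a component $R$ of $\widetilde S\setminus P^{-1}(A)$.

Let $e_b$ be the local degree over $b$, and let $\mu_b$ be a loop around $b$. Over $X^*$, the cover $P$ corresponds to the normal closure of the elements $\mu_b^{e_b}$. So $P$ is regular, and $f$ has a lift $F$ that is the identity on $R$.

For $c\in\pi$, the lift $cFc^{-1}$ is also the identity on $R$, so it equals $F$. Hence $F$ descends to a lift of $f$ to $S$ that is isotopic to the identity. Thus $K_p\neq1$. ∎

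The equivalence in (d) will follow from (a).

### 5.2. A finiteness lemma

For a loop $c$ and a curve $\beta$, let $I(c,\beta)$ be the least number of times that a loop freely homotopic to $c$ meets $p^{-1}(\beta)$. Then
$$I(c,f\beta)=I(c,\beta)\qquad\text{for all } f\in K_p.\tag{2}$$

We exclude the two small cases disposed of after Lemma 2.1. Regard $X$ as an orbifold with a cone point of order two at each point of $B$. This orbifold has a complete hyperbolic metric, unless it is the sphere with four cone points. In that case we use a flat metric.

The pulled-back metric on $\widetilde S$ is complete. By full ramification, all its cone angles are at least $2\pi$. So it is CAT($-1$), or CAT(0) in the flat case [BrH].

We use the standard straightening of simple curves in a 2-orbifold [T, §13.3]. Each curve $\beta$ has a *spine* $\beta^*$, which is one of the following:

- a simple closed geodesic avoiding $B$, possibly one-sided;
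- a simple geodesic arc joining two points of $B$.

For small $\varepsilon$, the curve $\beta$ is isotopic in $X^*$ to a boundary component $\beta_\varepsilon$ of the $\varepsilon$-neighborhood of $\beta^*$. Disjoint nonisotopic curves have disjoint spines and can be straightened simultaneously.

**Lemma 5.2.** Assume (WL). Let $W\subset X^*$ be a finite-type subsurface whose boundary, possibly empty, consists of essential curves that are geodesics. Then there is a finite set $C\subset\pi$ with the following property. For every $N$, only finitely many isotopy classes of curves $\beta\subset W$ satisfy
$$\sum_{c\in C}I(c,\beta)\le N.$$

*Proof.* **Step 1: axes.** Suppose that $c$ sees a curve $\gamma$. Then $c$ translates along a line in $\mathcal T_\gamma$. Distinct lines over $\gamma$ are uniformly separated, so $c$ has positive stable translation length on $\widetilde S$.

In the CAT($-1$) case, this implies that $c$ has a geodesic axis. In the flat case, $c$ is a fixed-point-free cellular isometry of a CAT(0) complex with finitely many shapes of cells, so it has an axis by [Br].

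Fix an axis $A_c$. Its image $P(A_c)$ is a finite geodesic graph in $X$. No curve seen by $c$ can be isotoped off this graph.

**Step 2: choice of $C$.** For a finite set $C$ of such elements, put $\Theta=\bigcup_{c\in C}P(A_c)$. If $W\setminus\Theta$ contains an essential curve, add to $C$ an element that sees it.

This strictly shrinks, up to isotopy, the subsurface filled by the essential curves of $W\setminus\Theta$. A finite-type surface has no infinite strictly descending chain of essential subsurfaces. So we reach a finite set $C$ for which $W\setminus\Theta$ contains no essential curve.

**Step 3: curves meeting $\Theta$ boundedly often.** No component of $\Theta$ lies in a disc of $X^*$, since the elements of $C$ are nontrivial. Together with Step 2, this implies that every component of $\operatorname{int}W\setminus\Theta$ is a sphere with at most three holes or a projective plane with at most two holes. Here punctures count as holes.

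In such a piece there are only finitely many systems of disjoint arcs with prescribed endpoints, up to isotopy and boundary twists. There are also only finitely many isotopy classes of simple closed curves. The boundary twists are trivial in $\mathrm{Mod}(X,B)$, because the piece contains no essential curve.

Hence, for each $n$, only finitely many classes of curves in $W$ have a representative meeting $\Theta$ transversely in at most $n$ points.

**Step 4: comparison with $I$.** Let $\beta\subset W$ be a curve. Its spine lies in the closure of $W$ in $X$. Discard the finitely many classes whose spines lie in $\Theta\cup\partial W$. For every other class, $\beta^*$ meets $\Theta$ transversely away from $B$.

Let $k_c$ be the number of $\langle c\rangle$-orbits of points of $A_c$ lying over $\beta^*\setminus B$. Let $M$ be the number of edge-ends of $\Theta$ at points of $B$. For small $\varepsilon$,
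$$|\beta_\varepsilon\cap\Theta|\le 2\sum_{c\in C}k_c+M.$$
By Step 3, it now suffices to show that $k_c\le I(c,\beta)$.

Each component $Y$ of $P^{-1}(\beta^*)$ is a geodesic line, or a graph whose edges meet at angles of at least $\pi$. So $Y$ is locally convex, and hence convex. By full ramification it has no vertex of valence one. Thus $Y$ is a line or a properly embedded tree without leaves.

Suppose that $A_c$ crosses $Y$ at a point not lying over $B$. By convexity, this is their only common point. The two rays of $A_c$ lie in different components of $\widetilde S\setminus Y$. The distance to $Y$ tends to infinity along both rays, because it is a convex function.

Any loop homotopic to $c$ lifts to a $c$-periodic path at bounded distance from $A_c$. This path must cross the whole $\varepsilon$-neighborhood of $Y$, so it meets $P^{-1}(\beta_\varepsilon)$ on the boundary of that neighborhood. The neighborhoods of the crossed components $Y$ are disjoint, and they form $k_c$ orbits under $\langle c\rangle$. Hence $I(c,\beta)\ge k_c$. ∎

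### 5.3. Proof of (a)

Let $f\in K_p$. Apply Lemma 5.2 with $W=X^*$. By (2), every curve has a finite $f$-orbit. The same holds for a one-sided simple closed curve, by considering the boundary of its Möbius neighborhood.

So a power of $f$ fixes a finite filling system of simple closed curves. By the Alexander method, $f$ has finite order. Lemma 2.1 now gives $f=1$. ∎

### 5.4. Proof of (b)

By (a), we may assume that $X^*$ has infinite type. Then every curve crosses some curve, so by (UL) every curve is seen. Let $f\in K_p$.

**Step 1: every curve has a finite orbit.** Given a curve $\alpha$, choose a finite set $C_0$ of loops that sees $\alpha$ and every curve crossing $\alpha$. By (2), the same set sees $f^n\alpha$ and every curve crossing $f^n\alpha$, for all $n$.

Represent $C_0$ by loops avoiding $p^{-1}(B)$. Choose a large finite-type subsurface $W\subset X^*$ that contains their projections and whose complementary components all have infinite type.

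The curves of $\partial W$ are not seen by $C_0$, so they do not cross $f^n\alpha$. Since $f^n\alpha$ is seen by $C_0$, it cannot be isotoped outside $W$. Hence every $f^n\alpha$ is isotopic into $W$.

Straighten $\partial W$ to geodesics. Lemma 5.2 and (2) now show that the orbit of $\alpha$ is finite.

**Step 2: every simple closed curve is fixed.** Let $\alpha$ be any simple closed curve in $X^*$. Choose based loops in $S\setminus p^{-1}(B)$ that generate $H$. Choose finitely many curves filling a connected subsurface that contains $\alpha$ and the projections of these loops.

By Step 1, the $f$-orbits of these curves form a finite set. This set fills a larger finite-type subsurface, possibly disconnected. After an isotopy, $f$ preserves this subsurface and its boundary multicurve $\delta$.

Let $F$ be a lift of $f$ to $\widetilde S$ that commutes with $\pi$. The group $H$ preserves a component $R$ of $\widetilde S\setminus P^{-1}(\delta)$. It preserves only one, because the dual tree has cyclic edge stabilizers. Therefore $F(R)=R$.

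It follows that $f$ preserves the open subsurface $Z=P(R)$, which contains $\alpha$. The region $R$ is simply connected, since it is bounded by proper lines in the plane. So
$$R/\mathrm{Stab}_\pi(R)\longrightarrow Z$$
is a branched cover with hyperbolic total space, and $F|_R$ induces a lift of $f|_Z$ isotopic to the identity.

The class of $f|_Z$ has finite order, because it permutes finitely many curves that fill $Z\setminus B$. By Lemma 2.1 applied to this cover, it is trivial. Thus $f$ fixes the class of $\alpha$. It also preserves orientation if $X$ is orientable.

Finally we apply the Alexander method for infinite-type surfaces, due to Hernández Hernández–Morales–Valdez and Hernández Hernández–Hidber; see [C+, Theorem 2.3]. It implies that such a homeomorphism, fixing the class of every simple closed curve, is isotopic to the identity. Hence $K_p=1$. ∎
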